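\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sz}{\mathcal{S}_0}
\newcommand{\Hs}{\dot{H}^{-s}}
\newcommand{\nb}{\nabla}
\newcommand{\pr}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\Si}{\Sigma}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{On a resolvent formula for the nonlinearity and the conservation laws
of SQG and its generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of [Isett--Ma, '24] that angular momentum
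is conserved by every weak solution of SQG and mSQG. The proof writes the mSQG
nonlinearity as an integral of 2D Euler nonlinearities, and needs only
Plancherel's theorem to estimate it. The same formula gives a direct proof of
their Onsager-critical criterion for conservation of the Hamiltonian, under
weaker hypotheses. We also determine the exact range of exponents in which their
estimate for the mSQG nonlinearity holds.
\end{abstract}

\tableofcontents

\section{Introduction}

The mSQG equations are the active scalar equations
\begin{equation}\label{eq:msqg}
\pr_t\theta+\{\La^{-2s}\theta,\theta\}=0,\qquad s=1-\de,\quad \de\ge 0,
\end{equation}
where $\La=\sqrt{-\De}$ and $\{f,g\}=\pr_1f\,\pr_2g-\pr_2f\,\pr_1g$. Thus
$\theta$ is transported by the velocity $\nb^\perp\La^{-2s}\theta$. The choice
$\de=0$ gives the 2D Euler equation for the vorticity, and $\de=1/2$ gives SQG.
We keep the notation $s=1-\de$ throughout, and we sum over repeated indices.

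Smooth, decaying solutions have four conserved quantities that concern us here.
They are the Hamiltonian, the mean, the impulse and the angular momentum:
\[
H(t)=\int|\La^{-s}\theta|^2\,dx,\qquad \int\theta\,dx,\qquad
\int x\,\theta\,dx,\qquad \int|x|^2\theta\,dx .
\]
Isett and Ma \cite{IM} discovered that the last three are conserved as soon as
the Hamiltonian is integrable in time. Our first purpose is to give a simple
proof of this fact, whose precise form is Theorem~\ref{thm:precise} below.

\begin{thm}\label{thm:main}
Let $0\le\de\le2$. The generalized mean, impulse and angular momentum are
conserved by all weak solutions of \eqref{eq:msqg} in $L^2_t\Hs(I\times\R^2)$.
\end{thm}

For $0\le\de\le 1/2$ this is \cite[Theorem 1]{IM}. It covers the SQG solutions
of Resnick \cite{Res} and Marchand \cite{Mar} that have finite Hamiltonian. For
the conservation of linear and angular momentum by finite energy Euler flows,
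see also \cite[Section 3]{IOn}.

The Hamiltonian, on the other hand, is conserved only above an Onsager
threshold. Our method also gives a short proof of the second main theorem of
\cite{IM}, in the following stronger form. The spaces are defined in
Section~\ref{sec:spaces}.

\begin{thm}[Conservation of the Hamiltonian]\label{thm:ham}
Let $0\le\de<1$, and let $\theta\in L^2_t\Hs$ be a weak solution of
\eqref{eq:msqg} on $\R^2$ or $\T^2$. Suppose that
$\La^{-s}\theta\in L^3_t\dot B^{(1+\de)/3}_{3,c(\N)}$, or that $\de=1/2$ and
$\theta\in L^3_{t,x}$. Then $H(t)$ agrees with a constant for almost every $t$.
In particular $\theta\in L^\infty_t\Hs$.
\end{thm}

In \cite[Theorem 2]{IM} the solution is assumed to lie in $L^3_t\Hs$, and the
Besov criterion is obtained for $\de<1/2$. Earlier criteria are due to
\cite{CET,CCFS} for Euler and to \cite{IV} for periodic SQG. The regularity
exponent cannot be lowered when $\de=0$ \cite{GR} or when $\de=1/2$
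\cite{IL,DGR}.

Both theorems come from an explicit formula for the nonlinearity. For
$v\in\R^2$, consider the symmetric, trace-free matrix
\[
E(v)=\begin{pmatrix} v_1v_2 & \tfrac12(v_2^2-v_1^2)\\[2pt]
\tfrac12(v_2^2-v_1^2) & -v_1v_2\end{pmatrix}.
\]

\begin{thm}[Double divergence form]\label{thm:div}
Let $0\le\de\le2$. On $\R^2$ or $\T^2$ there is a continuous quadratic map
$\Si:\Hs\to L^1$, with symmetric, trace-free values, such that
\[
\{\La^{-2s}\theta,\theta\}=\nb_j\nb_\ell\Si^{j\ell}[\theta]\quad
\text{for }\theta\in\Sz,\qquad
\|\Si[\theta]\|_{L^1}\le\frac{|s|}{\sqrt2}\,\|\theta\|_{\Hs}^2
\quad\text{for }\theta\in\Hs .
\]
For $0<\de<2$ it is given by
\begin{equation}\label{eq:formula}
\Si[\theta]=\frac{\sin\pi s}{\pi}\int_0^\infty
E\big(\nb(m-\De)^{-1}\theta\big)\,m^{-s}\,dm .
\end{equation}
\end{thm}

The existence of such a tensor is the main difficulty in
Theorem~\ref{thm:main}. In \cite[Theorem 11]{IM} it is constructed from a
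paraproduct decomposition. The high-high interactions are put in divergence form
by Taylor expansion in frequency. The other interactions are summed by the Schur
test and then corrected to remove their trace. Formula \eqref{eq:formula}
replaces all of these steps. The reason behind it is that
$w=(m-\De)^{-1}\theta$ satisfies $\{w,\theta\}=\{w,-\De w\}$, which is the Euler
nonlinearity for the stream function $w$.

The technique of localizing a fractional Laplacian with Balakrishnan's formula
\cite{Bal} is borrowed from the virial identities of
Krieger--Lenzmann--Rapha\"el \cite{KLR} and Boulenger--Himmelsbach--Lenzmann
\cite{BHL} for fractional dispersive equations. A version of our estimate
\eqref{eq:planch} appears in \cite{BHL}. In the SQG literature, resolvents are
used by Abdo and Lin \cite{AL}, who prove continuity of the nonlinearity on
bounded domains in the Hamiltonian norm. We claim no priority for using
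resolvents to bound the SQG nonlinearity. Also closely related is the stress
tensor for Riesz interactions \cite{Due,RS}, which is built from the extension of
\cite{CS} to a weighted half-space. Formula \eqref{eq:formula} needs no extension
problem, and the shift $m\mapsto m+M$ in it is what drives our proof of
Theorem~\ref{thm:ham}.

We now give the definitions needed to make Theorem~\ref{thm:main} precise. They
are those of \cite{IM}.

\begin{defn}\label{def:weak}
For $\phi\in C_c^\infty$, let $B(\phi,\cdot)$ be the continuous extension to
$\Hs$ of the quadratic form $\int\phi\,\{\La^{-2s}\theta,\theta\}\,dx$ on $\Sz$.
Given an open interval $I$, a distribution $\theta\in L^2_t\Hs$ is a {\bf weak
solution} on $I$ if
$\langle\theta,\pr_t\phi\rangle=\int_I B(\phi(t),\theta(t))\,dt$ for every
space-time test function $\phi$.
\end{defn}

By Theorem~\ref{thm:div} the extension exists for $0\le\de\le2$. It equals
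$\int\nb_j\nb_\ell\phi\,\Si^{j\ell}[\theta]\,dx$, and hence
\begin{equation}\label{eq:bound}
|B(\phi,\theta)|\le\frac{|s|}{\sqrt2}\,
\|\mathring\nb^2\phi\|_{L^\infty}\|\theta\|_{\Hs}^2,
\end{equation}
where $\mathring\nb^2\phi=\nb^2\phi-\frac12\De\phi\,\mathrm{Id}$. This is the
estimate of \cite[Theorem 4]{IM}, with an explicit constant. As usual, a weak
solution has time slices $\theta(t)\in\mathcal D'$ for all $t\in\bar I$. They
agree with the given $\theta(t)$ for almost every $t$, and they satisfy
\begin{equation}\label{eq:slices}
\langle\theta(t_1)-\theta(t_0),\phi\rangle
=-\int_{t_0}^{t_1}B(\phi,\theta(t))\,dt,
\qquad t_0,t_1\in\bar I,\quad\phi\in C_c^\infty .
\end{equation}

\begin{defn}
Call $\chi\in C_c^\infty(\R^2)$ a cutoff if $\chi=1$ near $0$, and put
$\chi_R(x)=\chi(x/R)$. The {\bf angular momentum} of $f\in\mathcal D'(\R^2)$ is
$\lim_{R\to\infty}\langle f,\chi_R|x|^2\rangle$. It is well defined when this
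limit exists and is the same for all cutoffs. Replacing $|x|^2$ by $1$ or by $x$
defines the {\bf mean} and the {\bf impulse}.

The {\bf angular momentum class} consists of the distributions
$f_0+\nb_jf_1^j+\nb_j\nb_\ell f_2^{j\ell}$ for which $|x|^2|f_0|+|x||f_1|+|f_2|$
is integrable outside some ball.
\end{defn}

\begin{thm}[Conservation laws]\label{thm:precise}
Let $0\le\de\le2$, and let $\theta\in L^2_t\Hs(I\times\R^2)$ be a weak solution.
\begin{enumerate}
\item[(i)] If the mean, impulse or angular momentum of $\theta(t)$ is well
defined for one $t\in\bar I$, then it is well defined for all $t\in\bar I$ and
does not depend on $t$.
\item[(ii)] If $\theta(t)$ lies in the angular momentum class for one
$t\in\bar I$, then it does so for all $t\in\bar I$.
\end{enumerate}
\end{thm}

\paragraph{The range of exponents}
In \cite[Theorems 4, 7 and 11]{IM}, the estimate \eqref{eq:bound} (with an
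unspecified constant), Theorem~\ref{thm:precise} and the double divergence form
are stated for all $\de\ge0$. There, as here, the estimate is what justifies
Definition~\ref{def:weak}. We show in Section~\ref{sec:sharp} that the estimate,
and with it the double divergence form, is false on $\R^2$ for every $\de>2$. So
the range in Theorem~\ref{thm:div} is optimal. We also prove there that
assertion (i) holds for every $\de\geq 0$ for which Definition~\ref{def:weak}
makes sense at all. We do not prove assertion (ii) for $\de>2$, and its proof in
\cite{IM} does not apply in that range. None of this affects Theorems 1 and 2 of
\cite{IM}, which concern $\de\le1/2$.

\subsection{Organization of the paper}

Theorem~\ref{thm:div} is proved in Section~\ref{sec:derive}, and
Theorems~\ref{thm:main} and~\ref{thm:precise} are deduced from it in
Section~\ref{sec:moments}. A reader interested only in angular momentum can stop
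there. Sections~\ref{sec:test} and~\ref{sec:ham} prove Theorem~\ref{thm:ham},
treating $\R^2$ and $\T^2$ together. Section~\ref{sec:sharp} deals with $\de>2$.
The Appendix translates the Besov hypothesis into a standard bound on the heat
flow.

\subsection{Definitions of basic function spaces}\label{sec:spaces}

Functions are real valued and matrices carry the Euclidean norm. We normalize
$d\xi$ so that Plancherel's identity has constant $1$. On $\T^2$, integrals in
$\xi$ stand for sums over $\Z^2\setminus\{0\}$. Integrability in time is only
required on bounded subintervals of $I$, so that $L^3_t\subset L^2_t$.

The class $\Sz$ consists of the Schwartz functions whose Fourier support is
compact and avoids $0$. On $\T^2$ these are the trigonometric polynomials of mean
zero. Let $P_q$ be the usual Littlewood--Paley projection to $|\xi|\sim2^q$. The
space $\Hs$ consists of the tempered distributions with $f=\sum_{q\in\Z}P_qf$ in
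$\mathcal S'$ and
\[
\|f\|_{\Hs}^2=\int_{\xi\ne0}|\xi|^{-2s}|\hat f(\xi)|^2\,d\xi<\infty .
\]
This is the space of \cite{IM}, with an equivalent norm, and $\Sz$ is dense in
it. Finally, $\dot B^\alpha_{3,c(\N)}$ is the closure of the test functions under
$\sup_q2^{\alpha q}\|P_qf\|_{L^3}$. We use only that, for $f$ in this space, the
sequence $2^{\alpha q}\|P_qf\|_{L^3}$ is bounded and tends to $0$ as
$q\to+\infty$.

\section{Deriving the double divergence form}\label{sec:derive}

In this section we prove Theorem~\ref{thm:div}. We start from the classical
identity for the Euler nonlinearity. For smooth $w$, the product rule gives
\begin{equation}\label{eq:euler}
\nb_j\nb_\ell E^{j\ell}(\nb w)
=(\pr_1^2-\pr_2^2)(\pr_1w\,\pr_2w)+\pr_1\pr_2\big((\pr_2w)^2-(\pr_1w)^2\big)
=\{w,-\De w\}.
\end{equation}
The entries of $E(v)$ are, up to sign, the real and imaginary parts of
$\frac12(v_1+iv_2)^2$. Therefore
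\begin{equation}\label{eq:Elip}
|E(v)-E(v')|=\tfrac1{\sqrt2}\,|v-v'|\,|v+v'| .
\end{equation}
If $s=0$ the nonlinearity vanishes and we take $\Si=0$. If $s=-1$, then
\eqref{eq:euler} and \eqref{eq:Elip} prove the theorem with
$\Si[\theta]=-E(\nb\theta)$.

For the remaining exponents, define a measure $\mu$ on $[0,\infty)$ by
\[
d\mu(m)=\frac{\sin\pi s}{\pi}\,m^{-s}\,dm\quad\text{if }0<|s|<1,\qquad
\mu=\text{the unit mass at }0\quad\text{if }s=1 .
\]
The integral $\int_0^\infty m^{a-1}(1+m)^{-1}dm=\pi/\sin\pi a$, valid for
$0<a<1$, shows that for $\lambda>0$
\begin{equation}\label{eq:bal}
\lambda^{-s}=\int\frac{d\mu(m)}{m+\lambda}\quad(0<s\le1),\qquad
\lambda^{-s}=\int\Big(\frac1{m+\lambda}-\frac1m\Big)d\mu(m)\quad(-1<s<0).
\end{equation}
Differentiating in $\lambda$, and noting that $\mu$ has the sign of $s$, we get
in both cases
\begin{equation}\label{eq:bal2}
\int\frac{\lambda}{(m+\lambda)^2}\,d|\mu|(m)=|s|\,\lambda^{-s}.
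\end{equation}
For $\theta\in\Hs$ and $M\ge0$, set
\[
w_m=(m-\De)^{-1}\theta,\qquad \Si_M[\theta]=\int E(\nb w_{m+M})\,d\mu(m).
\]
Theorem~\ref{thm:div} is the case $M=0$ of the following lemma, with $\Si=\Si_0$.
The case $M>0$ is needed only for the Hamiltonian.

\begin{lem}\label{lem:res}
The tensor $\Si_M[\theta]$ is symmetric and trace-free, and
\begin{align}
\|\Si_M[\theta]-\Si_M[\theta']\|_{L^1}
&\le\tfrac{|s|}{\sqrt2}\,\|\theta-\theta'\|_{\Hs}\|\theta+\theta'\|_{\Hs}
&&\text{for }\theta,\theta'\in\Hs,\label{eq:cont}\\
\{(M-\De)^{-s}\theta,\theta\}&=\nb_j\nb_\ell\Si_M^{j\ell}[\theta]
\quad\text{in }\mathcal S'
&&\text{for }\theta\in\Sz.\label{eq:ident}
\end{align}
\end{lem}

\begin{proof}
By Plancherel, Tonelli and \eqref{eq:bal2},
\begin{equation}\label{eq:planch}
\int\|\nb w_{m+M}\|_{L^2}^2\,d|\mu|(m)
\le\iint\frac{|\xi|^2\,|\hat\theta(\xi)|^2}{(m+|\xi|^2)^2}\,d|\mu|(m)\,d\xi
=|s|\,\|\theta\|_{\Hs}^2 .
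\end{equation}
Hence the integral defining $\Si_M$ converges absolutely in $L^1$, and it is
symmetric and trace-free because $E$ is. The bound \eqref{eq:cont} follows from
\eqref{eq:Elip}, Cauchy--Schwarz in $(x,m)$, and \eqref{eq:planch} applied to
$\theta\pm\theta'$.

Now let $\theta\in\Sz$. Since $\theta=mw_m-\De w_m$ and $\{w_m,w_m\}=0$, identity
\eqref{eq:euler} gives
\[
\{w_m,\theta\}=\{w_m,-\De w_m\}=\nb_j\nb_\ell E^{j\ell}(\nb w_m).
\]
By \eqref{eq:bal} with $\lambda=M+|\xi|^2$, the function $(M-\De)^{-s}\theta$ is
the $\mu$-integral of $w_{m+M}$ if $s>0$, and of $w_{m+M}-\theta/m$ if $s<0$.
These integrals converge absolutely in $C^1$, because $\lambda$ stays in a
compact subset of $(0,\infty)$ on the support of $\hat\theta$. Take the bracket
with $\theta$ and use $\{\theta,\theta\}=0$. In both cases we obtain
\[
\{(M-\De)^{-s}\theta,\theta\}=\int\{w_{m+M},\theta\}\,d\mu(m)
=\nb_j\nb_\ell\Si_M^{j\ell}[\theta].\qedhere
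\]
\end{proof}

\section{Conservation of the mean, impulse and angular momentum}
\label{sec:moments}

We now prove Theorem~\ref{thm:precise}, and with it Theorem~\ref{thm:main}, by
the cutoff argument of \cite[Section 7.4]{IM}. By Theorem~\ref{thm:div}, the map
$t\mapsto\Si[\theta(t)]$ belongs to $L^1_tL^1_x$. So \eqref{eq:slices} says that
for $t_0,t_1\in\bar I$
\begin{equation}\label{eq:incr}
\theta(t_1)-\theta(t_0)=\nb_j\nb_\ell F^{j\ell},\qquad
F=-\int_{t_0}^{t_1}\Si[\theta(t)]\,dt\in L^1,\qquad \operatorname{tr}F=0 .
\end{equation}
Adding $F$ to the coefficient $f_2$ proves (ii).

For (i), let $Q$ be one of $1,x_1,x_2,|x|^2$, so that $\nb^2Q$ is a multiple of
the identity, and let $\chi$ be any cutoff. The Hessians $\nb^2(\chi_RQ)$ are
bounded uniformly in $R\ge1$, and they converge pointwise to $\nb^2Q$. By
dominated convergence,
\begin{equation}\label{eq:limit}
\lim_{R\to\infty}\langle\theta(t_1)-\theta(t_0),\chi_RQ\rangle=0,
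\end{equation}
since the limit equals $\int F^{j\ell}\nb_j\nb_\ell Q\,dx$ and $F$ is trace-free.
Thus, for each cutoff, $\langle\theta(t_1),\chi_RQ\rangle$ converges exactly when
$\langle\theta(t_0),\chi_RQ\rangle$ does, and the limits agree. This proves
(i).\qed

\section{Hamiltonian conservation: The test function step}\label{sec:test}

In this section and the next, $0<s\le1$, and the domain is $\R^2$ or $\T^2$. We
regularize the Hamiltonian by subtracting massive copies of its kernel, in the
manner of Pauli and Villars \cite{PV}. For $M>0$, let
\begin{equation}\label{eq:K}
K_M=(-\De)^{-s}-3(M-\De)^{-s}+3(2M-\De)^{-s}-(3M-\De)^{-s}.
\end{equation}
Since $\Gamma(s)\lambda^{-s}=\int_0^\infty r^{s-1}e^{-r\lambda}dr$, the symbol of
$K_M$ is
\begin{equation}\label{eq:k}
k_M(\xi)=\frac1{\Gamma(s)}\int_0^\infty r^{s-1}(1-e^{-Mr})^3e^{-r|\xi|^2}\,dr .
\end{equation}
(For other uses of the heat flow as a regularization, see \cite{IOh} on Onsager's
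conjecture and \cite{CIN} on SQG.) Formula \eqref{eq:k} shows that $k_M$ is
positive and increases to $|\xi|^{-2s}$ as $M\to\infty$. It also shows that
$k_M\lesssim M^3|\xi|^{-2s-6}$. Therefore
\[
C_M^2:=\int|\xi|^4k_M(\xi)\,d\xi<\infty,
\]
which is the reason for taking a third difference in \eqref{eq:K}. By
Cauchy--Schwarz,
\begin{equation}\label{eq:Kbd}
\|\nb^2K_Mf\|_{L^\infty}\le\int|\xi|^2k_M|\hat f|\,d\xi\le C_M\|f\|_{\Hs}.
\end{equation}
We may thus define, for $f\in\Hs$, the regularized Hamiltonian and its flux
\[
H_M[f]=\int k_M|\hat f|^2\,d\xi,\qquad
\Pi_M[f]=\int\nb_j\nb_\ell K_Mf\;\Si^{j\ell}[f]\,dx .
\]

\begin{lem}\label{lem:test}
Let $\theta\in L^2_t\Hs$ be a weak solution. If the slices $\theta(t_0)$ and
$\theta(t_1)$ belong to $\Hs$, then
\[
H_M[\theta(t_1)]-H_M[\theta(t_0)]=-2\int_{t_0}^{t_1}\Pi_M[\theta(t)]\,dt .
\]
\end{lem}

\begin{proof}
Write $\Si(t)=\Si[\theta(t)]$. Equation \eqref{eq:incr} holds on either domain,
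and its Fourier transform reads
\[
\hat\theta(t,\xi)=\hat\theta(t_0,\xi)
+\int_{t_0}^t\xi_j\xi_\ell\,\hat\Si^{j\ell}(\tau,\xi)\,d\tau .
\]
In the Hilbert space $L^2(k_M\,d\xi)$, the integrand has norm at most
$C_M\|\Si(\tau)\|_{L^1}$, which is integrable in $\tau$. Hence $\hat\theta(t)$ is
an absolutely continuous curve in this space. For almost every $t$, the
derivative of its squared norm is
\[
2\operatorname{Re}\int k_M\,\overline{\hat\theta}\,
\xi_j\xi_\ell\,\hat\Si^{j\ell}\,d\xi=-2\,\Pi_M[\theta(t)] .
\]
The last equality is Parseval's identity, which applies because $\Si(t)\in L^1$
and $\nb^2K_M\theta(t)$ has an integrable Fourier transform by \eqref{eq:Kbd}.
\end{proof}

\section{Conservation of the Hamiltonian}\label{sec:ham}

It remains to show that the flux vanishes as $M\to\infty$. The next identity
plays the part of the commutator identity of Constantin, E and Titi \cite{CET}.
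It replaces $\Si$ by stresses in which low frequencies are damped.

\begin{lem}\label{lem:flux}
For every $f\in\Hs$,
\[
\Pi_M[f]=\int\nb_j\nb_\ell K_Mf\;
\big(3\Si_M[f]-3\Si_{2M}[f]+\Si_{3M}[f]\big)^{j\ell}\,dx .
\]
\end{lem}

\begin{proof}
Both sides are continuous on $\Hs$ by \eqref{eq:cont} and \eqref{eq:Kbd}, so we
may assume $f\in\Sz$. Let $\phi=K_Mf\in\Sz$. By \eqref{eq:K} and
\eqref{eq:ident},
\[
\{\phi,f\}=\nb_j\nb_\ell\big(\Si_0-3\Si_M+3\Si_{2M}-\Si_{3M}\big)^{j\ell}[f].
\]
Pair this with $\phi$. The left side gives $\frac12\int\{\phi^2,f\}\,dx=0$, which
is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
Put $\alpha=(1+\de)/3=(2-s)/3$ and $\beta=s-\alpha$. Then $0<\alpha<1$ and
$|\beta|<1$. Define
\[
\omega(t,r)=r^{(1+\beta)/2}\|\nb e^{r\De}\theta(t)\|_{L^3},\qquad
b(t)=\sup_{r>0}\omega(t,r).
\]
By Lemma~\ref{lem:heat}, either hypothesis of the theorem implies
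\begin{equation}\label{eq:hyp}
b\in L^3_t,\qquad \lim_{r\to0}\omega(t,r)=0\quad\text{for almost every }t.
\end{equation}
We estimate the two factors in Lemma~\ref{lem:flux} at a fixed time, which we
omit from the notation. Implicit constants are independent of $t$ and $M$.

For the stresses, write $w_m=\int_0^\infty e^{-mr}e^{r\De}\theta\,dr$ for $m>0$.
Since $\beta<1$, this gives $\|\nb w_m\|_{L^3}\lesssim b\,m^{(\beta-1)/2}$. Hence
\begin{equation}\label{eq:est1}
\|\Si_M[\theta]\|_{L^{3/2}}\le\int\|\nb w_{m+M}\|_{L^3}^2\,d\mu(m)
\lesssim b^2\int(m+M)^{\beta-1}\,d\mu(m)\lesssim b^2M^{-\alpha}.
\end{equation}
The last step is immediate for $s=1$. For $s<1$ it follows by scaling, and the
integral converges because $\beta-1-s=-1-\alpha<-1$. The same bound holds for
$\Si_{2M}$ and $\Si_{3M}$.

For the test function, we have
\[
\|\nb^2e^{r\De}\theta\|_{L^3}\lesssim r^{-1/2}\|\nb e^{r\De/2}\theta\|_{L^3}
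\lesssim r^{-1-\beta/2}\,\omega(r/2).
\]
Insert this in \eqref{eq:k}, use $s-1-\beta/2=-\alpha$, and rescale $r$. We
obtain
\begin{equation}\label{eq:est2}
\|\nb^2K_M\theta\|_{L^3}\lesssim M^\alpha\varepsilon_M,\qquad
\varepsilon_M:=\int_0^\infty\frac{(1-e^{-r})^3}{r^{1+\alpha}}\,
\omega\Big(\frac r{2M}\Big)\,dr .
\end{equation}
The weight in this integral is integrable. So $\varepsilon_M(t)\lesssim b(t)$,
and by \eqref{eq:hyp} and dominated convergence $\varepsilon_M(t)\to0$ for almost
every $t$.

Lemma~\ref{lem:flux}, H\"older's inequality, \eqref{eq:est1} and \eqref{eq:est2}
now give
\[
|\Pi_M[\theta(t)]|\lesssim\varepsilon_M(t)\,b(t)^2\lesssim b(t)^3 .
\]
Let $M\to\infty$ in Lemma~\ref{lem:test}. The right side tends to $0$ by
dominated convergence. The left side tends to $H(t_1)-H(t_0)$ by monotone
convergence. Since almost every slice belongs to $\Hs$, the theorem follows.
\end{proof}

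\section{Sharpness of the range of exponents}\label{sec:sharp}

In this section the domain is $\R^2$. We use the identity
$\int f\{g,h\}\,dx=\int g\{h,f\}\,dx$, which follows by integration by parts.

\subsection{Failure of the estimate for \texorpdfstring{$\de>2$}{large exponents}}

\begin{prop}
If $\de>2$, there is no constant $C$ such that
$|B(\phi,\theta)|\le C\|\nb^2\phi\|_{L^\infty}\|\theta\|_{\Hs}^2$ for all
$\phi\in C_c^\infty$ and $\theta\in\Sz$.
\end{prop}

\begin{proof}
Put $\sigma=-s>1$ and suppose the bound holds. Applying it to $\chi_R\cos x_1$
and letting $R\to\infty$, we see that it holds for $\phi=\cos x_1$. By
polarization, for all $f,g\in\Sz$,
\begin{equation}\label{eq:polar}
\Big|\int\La^{2\sigma}f\,\{g,\phi\}-f\,\{\La^{2\sigma}g,\phi\}\,dx\Big|
\lesssim\|f\|_{\dot H^\sigma}\|g\|_{\dot H^\sigma}.
\end{equation}
Fix a nonzero $g_0\in\Sz$ with Fourier support in the unit ball. For
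$0<\epsilon<1/2$, take
\[
g(x)=g_0(\epsilon x),\qquad f=\{g,\phi\}=\sin x_1\,\pr_2g .
\]
The Fourier support of $f$ consists of two disjoint pieces, within distance
$\epsilon$ of $(\pm1,0)$. So $f\in\Sz$ and
$\|f\|_{\dot H^\sigma}^2\sim\|f\|_{L^2}^2=\frac12\|\pr_2g_0\|_{L^2}^2>0$,
uniformly in $\epsilon$. Also
$\|\{\La^{2\sigma}g,\phi\}\|_{L^2}=O(\epsilon^{2\sigma})$. The left side of
\eqref{eq:polar} is therefore $\|f\|_{\dot H^\sigma}^2+O(\epsilon^{2\sigma})$,
while the right side is $O(\epsilon^{\sigma-1})$. Letting $\epsilon\to0$ gives a
contradiction.
\end{proof}

The obstruction is a low-high interaction. In the estimate of the term $LH$ in
\cite[Section 6]{IM}, the factor that arises for $j<k$ is $2^{-(1-\de)(k-j)}$,
which decays only when $\de<1$.

\subsection{Conservation from scaling}

Conservation itself does not require a bound in terms of $\nb^2\phi$.

\begin{prop}
Let $\de\ge0$ be any exponent for which the continuous extensions $B(\phi,\cdot)$
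in Definition~\ref{def:weak} exist. Then assertion (i) of
Theorem~\ref{thm:precise} holds for every weak solution in $L^2_t\Hs$.
\end{prop}

\begin{proof}
Let $Q$ be one of $1,x_1,x_2,|x|^2$, let $d\le2$ be its degree, and put
$\phi_R=\chi_RQ=R^d\phi_1(\cdot/R)$. Since $B(\phi_1,\cdot)$ is continuous and
quadratic, it is bounded by $C\|\cdot\|_{\Hs}^2$. A change of variables gives
\[
B(\phi_R,f)=R^{d+2s}B(\phi_1,f(R\,\cdot)),\qquad
\|f(R\,\cdot)\|_{\Hs}^2=R^{-2-2s}\|f\|_{\Hs}^2 .
\]
Hence $|B(\phi_R,f)|\le C\|f\|_{\Hs}^2$ uniformly in $R\ge1$.

The operator $\{Q,\cdot\}$ is zero or generates translations or rotations, so it
commutes with $\La^{-s}$. For $f\in\Sz$ and $g=\La^{-s}f$ we therefore have
\[
\lim_{R\to\infty}B(\phi_R,f)=\int f\,\{Q,\La^{-2s}f\}\,dx
=\int g\,\{Q,g\}\,dx=0 .
\]
By polarization, the uniform bound makes the forms $B(\phi_R,\cdot)$
equicontinuous. So $B(\phi_R,f)\to0$ for every $f\in\Hs$. Dominated convergence
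in \eqref{eq:slices} now yields \eqref{eq:limit}, and (i) follows as before.
\end{proof}

\appendix

\section{Besov spaces and the heat flow}

We include the proof of the following standard fact. The notation is that of
Section~\ref{sec:ham}.

\begin{lem}\label{lem:heat}
Under either hypothesis of Theorem~\ref{thm:ham}, the properties \eqref{eq:hyp}
hold.
\end{lem}

\begin{proof}
We use the following form of Bernstein's inequalities
\cite[Lemmas 2.2 and 2.4]{BCD}. If $a(\xi)$ is homogeneous of degree $\kappa$ and
smooth away from $0$, then there are $c,C>0$ such that
\[
\|a(D)e^{r\De}P_qf\|_{L^3}\le C\,2^{\kappa q}e^{-cr4^q}\|P_qf\|_{L^3},
\qquad q\in\Z,\quad r\ge0 .
\]
This follows from an $L^1$ bound on a convolution kernel, so it holds on $\T^2$
as well.

Let $c_q(t)=2^{\alpha q}\|P_q\La^{-s}\theta(t)\|_{L^3}$. Then
$\sup_qc_q\in L^3_t$, and $c_q(t)\to0$ as $q\to+\infty$ for almost every $t$.
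Under the Besov hypothesis this holds by definition. If $\de=1/2$ and
$\theta\in L^3_{t,x}$, it holds because $\alpha=s$, so that
$c_q\lesssim\|P_q\theta\|_{L^3}$.

Taking $a(D)=\nb\La^s$ and $f=\La^{-s}\theta$, and summing over $q$, we find
\[
\omega(t,r)\lesssim\sum_{q\in\Z}(2^q\sqrt r)^{1+\beta}e^{-cr4^q}c_q(t).
\]
Since $1+\beta>0$, the coefficients of $c_q$ have a sum that is bounded uniformly
in $r$. For each fixed $q_0$, their sum over $q\le q_0$ tends to $0$ as $r\to0$.
Both statements in \eqref{eq:hyp} follow.
\end{proof}

\end{document}
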